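\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}{o_{\mathbb{P}}(1)}
\newcommand{\plim}{\mathop{\textup{p-lim}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{A Short Proof of Algorithmic Universality for\\
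Low-Degree Polynomials on Sparse Random Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is universal when its asymptotic performance depends on a random
input only through the first two moments of the entries. El Cheairi and Gamarnik
proved that tree-structured low-degree polynomials (LDPs) have this property
across the Sherrington--Kirkpatrick model and sparse Erd\H{o}s--R\'enyi graphs of
large average degree. The objective value and the proximity of the output to
$[-1,1]^n$ transfer in both directions, and on the sparse graph the output can be
rounded to $\{-1,1\}^n$ at no asymptotic cost.

We give a short proof of their theorem. It consists of one mean and variance
computation, two scalar inequalities, and one application of Bernstein's
inequality. It needs no interpolation, no reduction to trees and no
regularization of the graph, and it applies to a larger class of polynomials. One
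further page, with a single Lindeberg argument, recovers their theorem on
coordinate statistics and covers outputs at a small positive distance from the
cube, as the application to Max-Cut requires.
\end{abstract}

\tableofcontents

\section{Introduction and Problem Statement}\label{sec:intro}

Many random optimization problems have a limiting value that is insensitive to
the law of the disorder. The example studied here is the maximization over
$x\in\{-1,1\}^n$ of the normalized Hamiltonian
\[
  \cH(x,\z)\triangleq\frac{1}{2n}\,x^\top\z x,
\]
where $\z$ is a symmetric matrix with zero diagonal. We compare two random
choices of $\z$, each with independent entries above the diagonal:
\begin{equation}\label{eq:models}
  \X_{ij}\sim\mathcal N(0,1/n),
  \qquad
  \Y_{ij}\sim-\frac{\mathrm{Bernoulli}(t/n)-t/n}{\sqrt{t(1-t/n)}}.
\end{equation}
The first is the Sherrington--Kirkpatrick (SK) model. The second is the centered
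and rescaled adjacency matrix of the Erd\H{o}s--R\'enyi graph $\mathbb G(n,t/n)$,
signed so that balanced vectors with large $\cH$ are large cuts. The average
degree $t=t(n,d)$ satisfies $d\le t\le\tau_n$, where $\tau_n\to\infty$ and
$\tau_n=o(n)$. We let $n\to\infty$ and then $d\to\infty$, so both large constant
degree and diverging degree are included. Dembo, Montanari and Sen~\cite{DMS}
showed that the maximum cut of $\mathbb G(n,d/n)$ is
$n\,(d/4+\cP^*\sqrt{d/4}+o_d(\sqrt d))$, where the Parisi constant $\cP^*$ is the
limiting optimum of the SK model.

\subsection{Universality of Algorithms. The Main Result}

One can ask the same question about the value reached by a given algorithm.
Montanari~\cite{Mon} found an Approximate Message Passing (AMP) algorithm that
nearly attains $\cP^*$ on $\X$ under a no overlap gap assumption. El Alaoui,
Montanari and Sellke~\cite{EMS} adapted it to locally tree-like regular graphs by
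a new analysis. El Cheairi and Gamarnik~\cite{EG} then proved a general transfer
principle, which is the subject of this paper.

\begin{theorem}[Informal]\label{thm:informal}
A connected low-degree polynomial algorithm outputs a point near $[-1,1]^n$ of
value at least $\cP$ on $\X$ if and only if it does so on $\Y$. In that case,
rounding its output on $\Y$ gives a point of $\{-1,1\}^n$ of value at least
$\cP-o(1)$.
\end{theorem}

Other universality theorems for algorithms concern different settings. The moment
method was applied to AMP on dense matrices by Bayati, Lelarge and
Montanari~\cite{BLM}, and was developed into a calculus of permutation-symmetric
graph polynomials in~\cite{JP,GJKP}. The moment proof of Wang, Zhong and
Fan~\cite{WZF} is the closest to ours in method. Their AMP theorem allows sparse
matrices but assumes a bounded operator norm, which $\Y$ lacks at constant
degree. The recent Lindeberg argument of Dwivedi and Kim~\cite{DK} assumes a
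fourth-moment condition that excludes sparse graphs. We know of no earlier proof
of Theorem~\ref{thm:informal} other than that of~\cite{EG}.

That proof rests on some twenty preliminary lemmas. It projects the objective
onto tree monomials and runs two Lindeberg interpolations with sigmoid penalties.
For the rounding, it deletes the edges at vertices of high degree, invokes the
regularization theorem of Le, Levina and Vershynin~\cite{LLV}, and estimates the
polynomials conditionally on an edge being deleted. We replace these steps by
three observations about the output $p=(p_i,\ i\in[n])$.

\begin{enumerate}
\item \emph{The objective is itself a coordinate average.} It is half the average
of the polynomials $p_i\,(\z p)_i$. These are again connected, and an average of
connected polynomials has a universal mean and variance $O(1/n)$.
\item \emph{Proximity to the cube is a condition on moments.} A probability
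measure is supported on $[-1,1]$ exactly when all its even moments are at most
$1$. So the same mean and variance computation, applied to $p_i^{2k}$, transfers
the constraint.
\item \emph{Rounding does not need the operator norm.} On vectors with entries at
most $t^{1/4}$, a union bound shows that $\Y$ behaves like a bounded operator.
Larger entries of $p$ are so rare that the triangle inequality disposes of them.
\end{enumerate}

The tools are classical. The count of vertices against edges is that of Wigner's
moment method, as in~\cite{BLM,WZF,JP}, and versions of our closure lemma and of
our first moment bound appear in \cite[Section~3]{EG}. The union bound is the
``light couples'' half of the Kahn--Szemer\'edi argument~\cite{FKS,FO}; its harder
half is not needed. Section~\ref{sec:stat}, which the main theorem does not use,
is a shortened form of one of the interpolations in~\cite{EG}.

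\subsection{Notation}

For $x\in\R^n$ let $\av{x}=\frac1n\sum_i x_i$. Products, powers and scalar
functions of vectors act coordinate by coordinate. Let $\pi(x)$ be $x$ with each
coordinate clipped to $[-1,1]$, and let
\[
  \rho(x)\triangleq\frac{\|x-\pi(x)\|_2}{\sqrt n}=\av{(|x|-1)_+^2}^{1/2}
\]
be the normalized distance from $x$ to the cube. The rounding
$\sigma(x,\z)\in\{-1,1\}^n$ starts from $\pi(x)$ and moves the fractional
coordinates to $\pm1$ one at a time without decreasing $\cH(\cdot,\z)$. This is
possible because $\cH(\cdot,\z)$ is affine in each coordinate. All we use is
\begin{equation}\label{eq:sigma}
  \cH(\sigma(x,\z),\z)\ge\cH(\pi(x),\z).
\end{equation}

An event holds with high probability (w.h.p.) if its probability $P_{n,d}$
satisfies $\lim_{d}\liminf_{n}P_{n,d}=1$. We write $\plim W\ge a$ if, for every
$\delta>0$, $W\ge a-\delta$ w.h.p. The statements $\plim W\le a$ and $\plim W=a$
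are defined in the same way, and $W=\op$ means $\plim W=0$. When $W$ does not
depend on $d$, these are the usual notions as $n\to\infty$. We take $\X$ and $\Y$
independent and assume, as we may, that $1\le t\le n/2$. The letter $C$ denotes
constants that do not depend on $n$, $d$, $t$, or on the vertex or edge under
consideration.

\section{Universality of Rooted Polynomials. Main Results}\label{sec:results}

We consider polynomials in the variables $\z_e$, where $e$ ranges over the edges
of the complete graph on $[n]$. The \emph{graph} of a nonconstant monomial
$\z^\alpha=\prod_e\z_e^{\alpha_e}$ consists of the edges with $\alpha_e>0$ and
their endpoints. We let $m(\alpha)$ be its number of edges. We say that the
monomial is connected, or contains a vertex, when its graph does.

A vector of polynomials $p=(p_i,\ i\in[n])$, given for each $n$, is a
\emph{rooted LDP} if
\begin{itemize}
\item the degrees and the absolute values of the coefficients of all $p_i$ are
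bounded independently of $n$, and
\item every nonconstant monomial of $p_i$ is connected and contains $i$.
\end{itemize}
The polynomials of~\cite{EG}, written there as
$p_i\in\mathcal T_{n,2,\Delta}\cap\mathcal V_i$ with $\|p_i\|_{\rm coef}\le c$,
are the rooted LDPs whose graphs are trees and whose exponents are at most $2$.
The formal version of Theorem~\ref{thm:informal} below is
\cite[Theorem~2.2]{EG} without these two restrictions.

\begin{theorem}[Universality of Performance]\label{thm:main}
Let $p$ be a rooted LDP and $\cP\in\R$. Consider the statements
\begin{enumerate}[(i)]
\item $\plim\cH(p(\X),\X)\ge\cP$ and $\plim\rho(p(\X))=0$;
\item $\plim\cH(p(\Y),\Y)\ge\cP$ and $\plim\rho(p(\Y))=0$;
\item $\plim\cH(\sigma(p(\Y),\Y),\Y)\ge\cP$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent, and {\rm(ii)} implies {\rm(iii)}.
\end{theorem}

The second result contains \cite[Theorem~2.1]{EG}, where $\chi$ is
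pseudo-Lipschitz.

\begin{theorem}[Universality of Coordinate Statistics]\label{thm:stat}
Let $p$ be a rooted LDP, let $\chi:\R\to\R$ be continuous with at most polynomial
growth, and let $\kappa\in\R$. Then $\plim\av{\chi(p(\X))}\le\kappa$ if and only
if $\plim\av{\chi(p(\Y))}\le\kappa$. The same holds with $\ge$, and hence with $=$.
\end{theorem}

The requirement $\plim\rho=0$ in Theorem~\ref{thm:main} is very restrictive: at a
fixed degree it forces the objective to tend to $0$ (Remark~\ref{rem:exact}).
Applications need a positive tolerance, so we prove that version as well.

\begin{corollary}\label{cor:eps}
Let $p$ be a rooted LDP and $0\le\varepsilon<1$. Statements {\rm(i)} and
{\rm(ii)} remain equivalent when $\plim\rho=0$ is replaced in both by
$\plim\rho\le\varepsilon$. They then imply
\[
  \plim\cH(\sigma(p(\Y),\Y),\Y)\ge\cP-150\,\varepsilon .
\]
\end{corollary}

The constant $150$ does not depend on $p$, which matters because the degree of a
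near-optimal LDP depends on $\varepsilon$. Under the no overlap gap assumption,
\cite[Theorem~2.3]{EG} approximates Montanari's algorithm by a rooted LDP with
$\cH(p(\X),\X)\ge\cP^*-\varepsilon$ and $\rho(p(\X))\le\varepsilon$ w.h.p.
Corollary~\ref{cor:eps} turns this into a rounded value of at least
$\cP^*-151\varepsilon$ on $\Y$, which is \cite[Corollary~2.4]{EG}. That
approximation theorem is a separate statement about $\X$ alone. We do not reprove
it, and none of our proofs uses it.

\section{Preliminary Results}\label{sec:prelim}

We need three lemmas: one algebraic, one on moments, and one on the matrix $\Y$.

\subsection{Algebraic Properties of Rooted LDPs}

Unlike tree polynomials, rooted LDPs are closed under the two operations from
which the objective is built.

\begin{lemma}\label{lem:closure}
If $p$ and $q$ are rooted LDPs, then so are $pq=(p_iq_i,\ i\in[n])$ and
$\z p=(\sum_{j\ne i}\z_{ij}p_j,\ i\in[n])$.
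\end{lemma}

\begin{proof}
The union of two connected graphs containing $i$ is connected and contains $i$. A
monomial of degree $D$ has at most $2^D$ divisors, so the coefficients of $p_iq_i$
are bounded. Adding the edge $ij$ to the empty graph, or to a connected graph
containing $j$, gives a connected graph containing $i$. A monomial of degree $D$
occurs in $\z_{ij}p_j$ for at most $D$ values of $j$, so the coefficients of
$(\z p)_i$ are bounded.
\end{proof}

\subsection{Moment Bounds for Rooted LDPs}

Let $\Z$ have independent entries above the diagonal, each distributed as $\X_e$
or as $\Y_e$. (Only $\Z=\X$ and $\Z=\Y$ are needed before
Section~\ref{sec:stat}.) Since $|\Y_e|\le t^{-1/2}\le1$ and $t\le n$,
\begin{equation}\label{eq:entries}
  \E\Z_e=0,\qquad \E\Z_e^2=\frac1n,\qquad
  \E|\Z_e|^k\le\frac{C_k}{n\sqrt t}\quad(k\ge3).
\end{equation}
By independence, monomials of bounded degree therefore satisfy
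\begin{equation}\label{eq:monomial}
  |\E\Z^\alpha|\le Cn^{-m(\alpha)},\qquad\text{and}\qquad
  |\E\Z^\alpha|\le Ct^{-1/2}n^{-m(\alpha)}\ \text{ if some }\alpha_e\ge3 .
\end{equation}
For $S\subseteq[n]$, summing over the nonconstant connected monomials of degree at
most $D$ that contain $S$ gives
\begin{equation}\label{eq:count}
  \sum_\alpha n^{-m(\alpha)}\le C_D\,n^{1-|S|}.
\end{equation}
Indeed, for each $v\le D+1$ there are at most $C_Dn^{v-|S|}$ such monomials with
$v$ vertices, and each has $m(\alpha)\ge v-1$.

The next lemma is the only comparison of $\X$ with $\Y$ in the proof of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:moments}
Let $q$ be a rooted LDP. Then
\[
  |\E q_i(\Z)|\le C,\qquad
  |\E q_i(\X)-\E q_i(\Y)|\le\frac{C}{\sqrt t},\qquad
  \Var\av{q(\Z)}\le\frac Cn .
\]
In particular, $\av{q(\X)}-\av{q(\Y)}=\op$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:monomial} and \eqref{eq:count} with
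$S=\{i\}$. So does the second, because $\E\X^\alpha=\E\Y^\alpha$ unless some
$\alpha_e\ge3$. For the third, write $q_i=\sum_\alpha c_{i,\alpha}\z^\alpha$, so
that
\[
  n^2\Var\av{q(\Z)}
  =\sum_{i,j,\alpha,\beta}c_{i,\alpha}c_{j,\beta}\Cov(\Z^\alpha,\Z^\beta).
\]
A term vanishes unless $\alpha$ and $\beta$ share an edge. In that case
$\gamma=\alpha+\beta$ is connected, and the term is at most $Cn^{-m(\gamma)}$ in
absolute value, by \eqref{eq:monomial} and $m(\gamma)\le m(\alpha)+m(\beta)$. Each
$\gamma$ comes from boundedly many nonzero terms, since $\z^\alpha$ divides
$\z^\gamma$ and $i,j$ are vertices of $\gamma$. By \eqref{eq:count} with
$S=\emptyset$, the sum is at most $Cn$. The last claim follows from Chebyshev's
inequality and $t\ge d$.
\end{proof}

\subsection{A Property of the Sparse Random Matrix}

The last lemma bounds the bilinear form of $\Y$, up to a penalty for large
coordinates. It holds for all vectors at once, so we may apply it to vectors that
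depend on $\Y$. Let $R_i=\sum_j|\Y_{ij}|$. Since $\E|\Y_e|\le2\sqrt t/n$ and
$\Var|\Y_e|\le1/n$,
\begin{equation}\label{eq:R}
  \E R_i^2\le4t+1\le5t .
\end{equation}
We use Bernstein's inequality \cite[Theorem~2.8.4]{Ver}: if $\xi_j$ are
independent and centered, $|\xi_j|\le M$ and $\sum_j\E\xi_j^2\le V$, then
$\p(\sum_j\xi_j\ge s)\le\exp\bigl(-s^2/(2V+2Ms/3)\bigr)$ for all $s>0$.

\begin{lemma}\label{lem:form}
With probability at least $1-\exp(-n)$, all $u,v\in\R^n$ with
$\|u\|_2,\|v\|_2\le\sqrt n$ satisfy
\[
  \frac1n\,u^\top\Y v\le100+\frac2t\,\av{R\,w^6},
  \qquad\text{where } w_i=\max(|u_i|,|v_i|).
\]
\end{lemma}

\begin{proof}
Let $N=\{u\in\mathbb Z^n:\ \|u\|_2\le2\sqrt n,\ \|u\|_\infty\le2t^{1/4}\}$. Since
$\sum_{k\in\mathbb Z}\exp(-k^2)<2$,
\[
  |N|\le\sum_{u\in\mathbb Z^n}\exp(4n-\|u\|_2^2)\le\exp(5n).
\]
For $u,v\in N$, the sum $u^\top\Y v=\sum_{i<j}(u_iv_j+u_jv_i)\Y_{ij}$ has
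independent centered terms bounded by $8$, and variance at most
$2\|u\|_2^2\|v\|_2^2/n\le32n$. By Bernstein's inequality it exceeds $100n$ with
probability at most $\exp(-16n)$. So with probability at least $1-\exp(-n)$,
\begin{equation}\label{eq:flat}
  u^\top\Y v\le100n
\end{equation}
for all $u,v\in N$, and then by bilinearity for all $u,v$ in the convex hull of
$N$. This hull contains every $u$ with $\|u\|_2\le\sqrt n$ and
$\|u\|_\infty\le t^{1/4}$, because every way of rounding the coordinates of such a
$u$ up or down gives a point of $N$.

Now take $u,v$ as in the statement. Obtain $u',v'$ by setting to zero the
coordinates with $w_i>t^{1/4}$, so that \eqref{eq:flat} applies to $u',v'$. The
products $u_iv_j$ and $u_i'v_j'$ agree unless $\max(w_i,w_j)^4>t$, and in that case
\[
  |u_iv_j-u_i'v_j'|=|u_iv_j|\le\max(w_i,w_j)^2\le\frac{w_i^6+w_j^6}{t}.
\]
Multiplying by $|\Y_{ij}|$ and summing gives
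$u^\top\Y v\le100n+\frac2t\sum_iR_iw_i^6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We transfer the two conditions in (i) and (ii) separately, and then round.

\subsection{The Objective Value}\label{sec:objective}

We have $\cH(p(\z),\z)=\frac12\av{q(\z)}$ with $q=p\cdot(\z p)$, which is a rooted
LDP by Lemma~\ref{lem:closure}. Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:energy}
  \cH(p(\X),\X)-\cH(p(\Y),\Y)=\op .
\end{equation}

\subsection{Proximity to the Cube}\label{sec:cube}

For every integer $k\ge1$ and every $s\in\R$,
\begin{equation}\label{eq:scalar}
  k^2(|s|-1)_+^2\;\le\;s^{2k}\;\le\;1+2k\,(|s|-1)_+\,|s|^{2k-1}.
\end{equation}
Both bounds are trivial for $|s|\le1$. For $|s|>1$ the first follows from
$|s|^k\ge1+k(|s|-1)$, and the second from the mean value theorem.

Let $(\Z,\Z')$ be either $(\X,\Y)$ or $(\Y,\X)$, and suppose that
$\rho(p(\Z))=\op$. Fix $k$. All powers of $p$ are rooted LDPs, so
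$\E\av{p(\Z)^{4k-2}}\le C$ by Lemma~\ref{lem:moments}. Applying in turn the first
bound in \eqref{eq:scalar}, Lemma~\ref{lem:moments}, and the second bound with the
Cauchy--Schwarz inequality, we get
\begin{align*}
  k^2\rho(p(\Z'))^2\le\av{p(\Z')^{2k}}
  &=\av{p(\Z)^{2k}}+\op\\
  &\le1+2k\,\rho(p(\Z))\,\av{p(\Z)^{4k-2}}^{1/2}+\op
  =1+\op .
\end{align*}
Since $k$ is arbitrary, $\rho(p(\Z'))=\op$. Together with \eqref{eq:energy}, this
proves that (i) and (ii) are equivalent.

\subsection{Rounding}\label{sec:rounding}

\begin{proposition}\label{prop:round}
Let $p$ be a rooted LDP and $0<\varepsilon\le1$. If $\plim\cH(p(\Y),\Y)\ge\cP$ and
$\rho(p(\Y))\le\varepsilon$ w.h.p., then
$\plim\cH(\sigma(p(\Y),\Y),\Y)\ge\cP-150\,\varepsilon$.
\end{proposition}

\begin{proof}
Put $x=p(\Y)$, $u=(x-\pi(x))/\varepsilon$ and $v=(x+\pi(x))/3$. Then
$|u_i|,|v_i|\le|x_i|/\varepsilon$. When $\rho(x)\le\varepsilon$ we also have
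$\|u\|_2\le\sqrt n$ and $3\|v\|_2\le\|x-\pi(x)\|_2+2\|\pi(x)\|_2\le3\sqrt n$. By
the symmetry of $\Y$ and Lemma~\ref{lem:form}, w.h.p.
\[
  \cH(x,\Y)-\cH(\pi(x),\Y)=\frac{3\varepsilon}{2n}\,u^\top\Y v
  \le150\,\varepsilon+\frac{3}{\varepsilon^5t}\,\av{R\,x^6}.
\]
By \eqref{eq:R} and Lemma~\ref{lem:moments},
$\E[R_ix_i^6]\le(5t\,\E x_i^{12})^{1/2}\le C\sqrt t$. The last term above thus has
expectation at most $C\varepsilon^{-5}t^{-1/2}$, and is $\op$ by Markov's
inequality. Now apply \eqref{eq:sigma}.
\end{proof}

Under (ii), the proposition applies for every $\varepsilon\in(0,1]$, which gives
(iii). This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:stat} and Corollary~\ref{cor:eps}}\label{sec:stat}

The law of a polynomial in Gaussian variables need not be determined by its
moments, so for general $\chi$ we use Lindeberg's replacement method
(see~\cite{Cha}). The outer test function and the quadratic expansion in one entry
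are taken from \cite[Section~4]{EG}. The remainder is controlled by the case
$|S|=2$ of \eqref{eq:count}.

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Fix $\delta>0$ and a smooth $\psi:\R\to[0,1]$ that equals $0$ on
$(-\infty,\kappa+\delta]$ and $1$ on $[\kappa+2\delta,\infty)$. Let
$F(\z)=\av{\chi(p(\z))}$. We will show that
\begin{equation}\label{eq:swap}
  \E\psi(F(\X))-\E\psi(F(\Y))=o(1).
\end{equation}
This gives $\p(F(\Y)\ge\kappa+2\delta)\le\p(F(\X)>\kappa+\delta)+o(1)$, and
likewise with $\X$ and $\Y$ exchanged. The claim for $\le$ follows, and the claim
for $\ge$ is obtained by considering $-\chi$.

\emph{Step 1: two reductions.} Choose an even $k$ with $\chi(s)=o(s^k)$ as
$|s|\to\infty$. Then $\chi(s)/(1+s^k)$ is a uniform limit of smooth compactly
supported functions. So for each $\eta>0$ there is a smooth compactly supported
$\tilde\chi$ with $|\chi(s)-\tilde\chi(s)|\le\eta(1+s^k)$. By
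Lemma~\ref{lem:moments}, replacing $\chi$ by $\tilde\chi$ changes each term of
\eqref{eq:swap} by at most $C\eta$, with $C$ independent of $\eta$. We may
therefore assume that $\chi$ is smooth and compactly supported.

Next, let $r_i$ be the part of $p_i$ formed by the monomials with some exponent at
least $3$. By \eqref{eq:monomial} and \eqref{eq:count},
$\E r_i(\Z)^2\le Ct^{-1/2}$. As $\psi$ and $\chi$ are Lipschitz, deleting these
monomials changes each term of \eqref{eq:swap} by at most $Ct^{-1/4}$. We may
therefore assume that all exponents in $p$ are at most $2$.

\emph{Step 2: the influence of one entry.} Fix an edge $e$ and write
$p=u+\z_ea+\z_e^2b$, where the vectors of polynomials $u,a,b$ do not involve
$\z_e$. Let $f\in\{a,b\}$ and $\ell\in\{2,4\}$. The graph of a monomial of
$\z_e^2f_i^\ell$ is a union of connected graphs, each containing $e$ and $i$. The
polynomial $\z_e^2f_i^\ell$ has bounded coefficients, as in
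Lemma~\ref{lem:closure}, and a given monomial occurs in it for boundedly many $i$,
since it must contain $i$. Hence $\z_e^2\sum_if_i^\ell$ has bounded coefficients,
and its monomials are connected and contain both endpoints of $e$. By
\eqref{eq:monomial} and \eqref{eq:count} with $|S|=2$,
\[
  \E\av{f(\Z)^\ell}=\E\Bigl[\Z_e^2\sum_if_i(\Z)^\ell\Bigr]\le\frac Cn .
\]
Thus $M\triangleq\av{a^2+a^4+b^2+b^4}$, evaluated at $\Z$, satisfies
$\E M\le C/n$.

\emph{Step 3: replacement.} Turn $\X$ into $\Y$ one entry at a time, and consider
the step at the edge $e$. Evaluate $u,a,b$ at the other entries, and put
$h(s)=\av{\chi(u+sa+s^2b)}$, $g=\psi\circ h$ and $w=a+2sb$. Then
\[
  h'=\av{\chi'w},\qquad h''=\av{\chi''w^2+2\chi'b},\qquad
  h'''=\av{\chi'''w^3+6\chi''wb},
\]
and $g'''=\psi'''(h')^3+3\psi''h'h''+\psi'h'''$. The derivatives of $\chi$ and
$\psi$ are bounded, so the inequalities of Jensen and Cauchy--Schwarz give
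\[
  |g'''(s)|\le C\av{|w|^3+w^2+b^2}\le C(1+|s|^3)M .
\]
Hence $g(s)$ differs from its second-order Taylor polynomial at $0$ by at most
$C(|s|^3+s^6)M$. The pair $(g,M)$ is independent of $\X_e$ and $\Y_e$, whose first
two moments agree. By \eqref{eq:entries},
\[
  |\E g(\X_e)-\E g(\Y_e)|\le\frac{C}{n\sqrt t}\,\E M\le\frac{C}{n^2\sqrt t}.
\]
Summing over the $\binom n2$ edges proves \eqref{eq:swap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
The equivalence follows from \eqref{eq:energy} and from Theorem~\ref{thm:stat}
with $\chi(s)=(|s|-1)_+^2$ and $\kappa=\varepsilon^2$. For the rounded value, apply
Proposition~\ref{prop:round} with $\varepsilon'\in(\varepsilon,1]$ and let
$\varepsilon'\downarrow\varepsilon$.
\end{proof}

\begin{remark}\label{rem:exact}
We explain why a positive tolerance is needed in applications. Nothing above
depends on this remark. Let $f$ be a polynomial of degree at most $\Delta$ in
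independent Gaussians. By \cite[Theorem~1.3]{AW}, there are numbers $c_j(f)\ge0$
such that, for all $r\ge2$, the norm $\|f-\E f\|_{L^r}$ is within a factor
$C_\Delta$ of $\sum_{j=1}^\Delta c_j(f)\,r^{j/2}$. Comparing $r=2$ with $r=2k$
gives $\Var f\le C_\Delta'k^{-1}(\E f^{2k})^{1/k}$.

Now suppose that $\rho(p(\X))=\op$. Section~\ref{sec:cube} and the variance bound
of Lemma~\ref{lem:moments} give $\E\av{p(\X)^{2k}}\le1+o(1)$ for every $k$. By
Jensen's inequality, $\frac1n\sum_i\Var p_i(\X)\le C_\Delta'/k+o(1)$ for every $k$.
So $p(\X)$ is within distance $\sqrt n\cdot\op$ of the deterministic vector
$\mu=\E p(\X)$, whose entries are bounded. Since $\X$ has bounded operator norm
w.h.p.\ and $\cH(\mu,\X)$ is centered with variance $O(1/n)$, it follows that
$\cH(p(\X),\X)=\op$.
\end{remark}

\end{document}
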